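\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rema}[theo]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}

\begin{document}
\title{Hard Lefschetz classes on non-projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general degree two class on a complete simplicial toric
variety $X$ satisfies the hard Lefschetz theorem in two situations where
$X$ need not be projective: in every dimension, if the invariant divisors
of $X$ are projective, and in dimension four, if $X$ has a non-zero nef
class. The rays of the fan are not assumed to be generic. We also
construct a smooth fourfold of the second kind on which no class
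satisfies the Hodge--Riemann relations, and whose real cohomology ring is
not that of any compact K\"ahler manifold.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper proves hard Lefschetz theorems for toric varieties which need
not have an ample class. We show that a general degree two class on a
complete simplicial toric variety $X$ is a Lefschetz class as soon as the
invariant divisors of $X$ are projective. In dimension four much less is
needed: it is enough that $X$ admit a non-constant morphism to a
projective variety. These theorems cannot be obtained by comparison with
a K\"ahler manifold, since one of the fourfolds they cover has a real
cohomology ring which no compact K\"ahler manifold has.

The background is as follows. Let $X$ have dimension $n$. A class
$\ell\in H^2(X;\R)$ is a \textbf{Lefschetz class} if the maps
\begin{equation}\label{eq:HL}
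\ell^{n-2k}\colon H^{2k}(X;\R)\to H^{2n-2k}(X;\R)
\qquad (0\le k\le n/2)
\end{equation}
are bijective. Ample classes have this property, a fact which underlies
Stanley's theorem on simplicial polytopes \cite{St}. McMullen \cite{McM}
and Timorin \cite{Ti} proved it by convex geometry, together with the
Hodge--Riemann relations. It is natural to ask how much of this remains
true when $X$ is only complete.

The ring $H^*(X;\R)$ is an Artinian reduction of the face ring of a
simplicial sphere. Adiprasito \cite{Ad18} and Papadakis and Petrotou
\cite{PP} proved Lefschetz theorems for \emph{generic} reductions. These
do not apply to $H^*(X;\R)$, where the reduction is prescribed by the
rays of the fan. The problem of deciding which non-generic reductions
have a Lefschetz element is raised in \cite[Section 12]{Ad19}. The
closest earlier result that we know is \cite[Corollary 12.4]{Ad19}, which
treats $2$-spheres in $\R^3$ with no three vertices on a plane through
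the origin. Our theorems concern fans in higher dimensions and require no
general position. We do not settle the problem for every complete fan;
see Remark~\ref{rema:limits}.

In the usual induction, hard Lefschetz in dimension $n$ is deduced from
the Hodge--Riemann relations in dimension $n-1$ (see e.g.\
\cite{McM,dCM}). This needs a single class which is positive on all the
divisors. We work instead with a kernel element which depends
polynomially on $\ell$. Differentiation gives a quadratic equation on
each divisor, and we can then use a different $\ell$ for each divisor to
make zero its only solution. Differentiating a generic kernel is a
classical device, which goes back to Gordan and Noether \cite{GN} and is
related to the perturbation lemma of \cite{Ad18}.

Section~\ref{sec2} collects the facts we use about toric varieties. The
results are stated in Section~\ref{sec3}. In Section~\ref{sec4} we prove
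the two existence theorems, assuming a lemma on threefolds which is
established in Section~\ref{sec5}. The fourfold is constructed in
Section~\ref{sec6}.

\section{Toric varieties and their invariant divisors}\label{sec2}

We begin by fixing notation and listing some standard facts, all of which
can be found in \cite{CLS}.

Let $\Sigma$ be a complete rational simplicial fan in $\R^n$, with
primitive ray generators $v_1,\dots,v_r$. Two rays are \emph{adjacent} if
they span a cone of $\Sigma$. The \emph{star} of a ray is the union of
the cones containing it, and a \emph{wall} is a cone of dimension $n-1$.
Let $X$ be the toric variety of $\Sigma$, let $D_i$ be the invariant
divisor corresponding to $v_i$, and let $x_i$ be its class. We write
$A^k=A^k(X)=H^{2k}(X;\R)$. The odd cohomology vanishes, and
\begin{equation}\label{eq:ring}
\textstyle\bigoplus_k A^k=\R[x_1,\dots,x_r]/(I+J).
\end{equation}
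Here $I$ is generated by the squarefree monomials whose rays do not span
a cone, and $J$ by the forms $\sum_i z(v_i)x_i$ with $z$ a linear
function on $\R^n$ \cite[Theorem 12.4.1]{CLS}. The pairing
$(a,b)\mapsto\int_X ab$ between $A^k$ and $A^{n-k}$ is perfect.

The class $a=\sum c_ix_i$ is represented by the function $\varphi$ which
is linear on each cone and satisfies $\varphi(v_i)=c_i$. This identifies
$A^1$ with the space of such functions modulo linear functions. The class
$a$ is \emph{nef} if $\varphi$ is convex, and \emph{ample} if $\varphi$
is strictly convex with respect to $\Sigma$. A non-zero nef class is a
non-zero combination of the $x_i$ with non-negative coefficients. We say
that $a$ \emph{bends} across a wall if $\varphi$ is given by different
linear functions on its two sides. For the wall spanned by
$v_{i_1},\dots,v_{i_{n-1}}$, this happens exactly when
\begin{equation}\label{eq:bend}
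\int_X a\,x_{i_1}\cdots x_{i_{n-1}}\ne0 .
\end{equation}

The divisor $D_i$ is the complete simplicial toric variety whose fan is
the image of the star of $v_i$ in $\R^n/\R v_i$. The restriction
$A^k(X)\to A^k(D_i)$ is surjective and preserves nef classes, and
$\int_X x_ia=\int_{D_i}a|_{D_i}$. By duality,
\begin{equation}\label{eq:restrict}
x_ia=0 \iff a|_{D_i}=0 .
\end{equation}
For $a\in A^1$ this means that $\varphi$ is linear on the star of $v_i$.

Every complete fan has a projective refinement
\cite[Theorem 6.1.18]{CLS}. Every fan has a smooth refinement, obtained
by star subdivisions, which contains all of its smooth cones
\cite[Theorem 11.1.9]{CLS}. Star subdivisions preserve projectivity.

\begin{defi}
A class $\ell\in A^1$ is a \textbf{Hodge--Riemann class} if
\[
(-1)^k\int_X\ell^{n-2k}a^2>0
\]
for every $0\le k\le n/2$ and every non-zero $a\in A^k$ with
$\ell^{n-2k+1}a=0$.
\end{defi}

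Every ample class is a Hodge--Riemann class \cite{McM,Ti}.

\begin{lemm}\label{lemm:open}
The Hodge--Riemann classes form an open subset of $A^1$.
\end{lemm}

\begin{proof}
If $\ell$ is a Hodge--Riemann class, then the maps \eqref{eq:HL} are
injective, and hence bijective by duality. So all classes near $\ell$ are
Lefschetz classes. For a Lefschetz class the map
$\ell^{n-2k+1}\colon A^k\to A^{n-k+1}$ is surjective, so its kernel
varies continuously. Definiteness on this kernel is therefore an open
condition.
\end{proof}

\section{Lefschetz classes in $H^*(X)$}\label{sec3}

We now state our results. The Lefschetz classes are defined by the
non-vanishing of finitely many determinants. So if there is one, then
they form a dense Zariski open subset of $A^1$, which contains first
Chern classes of line bundles.

Our first theorem holds in every dimension.

\begin{theo}\label{theo:divisors}
Let $X$ be a complete simplicial toric variety. Let $B\subset A^1$ be the
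span of those $x_i$ for which $D_i$ has a Hodge--Riemann class. If $B$
has codimension at most one, then $X$ has a Lefschetz class. In
particular, this is so if every $D_i$ is projective.
\end{theo}

By \eqref{eq:ring}, the dual of $A^1$ is the space of linear relations
among the $v_i$. So the hypothesis holds whenever the generators of the
non-projective divisors satisfy at most one linear relation, up to
scalars. It always holds for $n\le3$, because complete toric surfaces are
projective.

In dimension four we can allow far more non-projective divisors. A set of
rays is regarded as a graph by means of adjacency.

\begin{theo}\label{theo:four}
Let $X$ be a complete simplicial toric variety of dimension four. Let $S$
be the set of those $i$ for which $D_i$ has no non-zero nef class.
Suppose that, for each connected component $S_0$ of $S$, the vectors
$v_i$ with $i\in S_0$ lie in an open half-space. Then $X$ has a Lefschetz
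class.
\end{theo}

\begin{coro}\label{coro:four}
A complete simplicial toric fourfold $X$ has a Lefschetz class in each of
the following cases:
\begin{enumerate}
\item $X$ has a non-zero nef class, for instance because it admits a
non-constant morphism to a projective variety;
\item every $D_i$ has a non-zero nef class;
\item $X$ is smooth and has Picard number at most four.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Let $\varphi$ be a convex function representing a non-zero class
$\nu$. If $i\in S$, then $\nu|_{D_i}$ is nef and hence zero, so $\varphi$
is linear on the star of $v_i$. The stars of adjacent rays share a
four-dimensional cone. Thus $\varphi$ agrees with a single linear
function on the stars of all the rays in a component $S_0$. Subtract this
linear function. Then $\varphi\ge0$ by convexity, so $\{\varphi=0\}$ is a
convex cone. It is not all of $\R^4$, so its interior lies in an open
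half-space. This interior contains $v_i$ for all $i\in S_0$, and
Theorem~\ref{theo:four} applies.

(2) In this case $S$ is empty.

(3) Fujino and Payne \cite{FP} proved that every smooth complete toric
threefold of Picard number at most four has a non-trivial nef line
bundle. So this is a special case of (2).
\end{proof}

The Hodge--Riemann relations do not extend to this setting.

\begin{theo}\label{theo:example}
There is a smooth complete toric fourfold $X$ with a non-zero nef class,
and hence with a Lefschetz class, such that
\begin{enumerate}
\item $X$ has no Hodge--Riemann class, and
\item the graded algebra $H^*(X;\R)$ is not isomorphic to the real
cohomology algebra of any compact K\"ahler manifold.
\end{enumerate}
\end{theo}

\begin{rema}\label{rema:limits}
By Theorem~\ref{theo:example}, the passage from Hodge--Riemann classes on
divisors to a Lefschetz class on $X$ cannot be iterated to cover all
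complete fans. We do not know whether the hypothesis of
Theorem~\ref{theo:four} can be dropped. For $n\ge5$ we claim nothing
beyond Theorem~\ref{theo:divisors}.
\end{rema}

\section{Polynomial kernels and quadratic equations}\label{sec4}

Here we deduce Theorems~\ref{theo:divisors} and~\ref{theo:four} from
three lemmas. The last of them is proved in Section~\ref{sec5}.

Suppose that $X$ has no Lefschetz class. The product of the determinants
of the maps \eqref{eq:HL} is then the zero polynomial in $\ell$, so one
of these determinants is zero. Fix the corresponding $k$ and put
$e=n-2k$. Note that $e\ge1$. The matrix of $\ell^e$ has a non-zero kernel
over the field of real rational functions on $A^1$. Clearing
denominators, we obtain a non-zero polynomial map $a\colon A^1\to A^k$
such that
\begin{equation}\label{eq:kernel}
\ell^e\,a(\ell)=0\qquad\text{for all $\ell\in A^1$.}
\end{equation}

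\begin{lemm}\label{lemm:quadratic}
For every $i$ and every $\ell\in A^1$ we have
\[
\int_X x_i\,\ell^{e-1}a(\ell)^2=0 .
\]
\end{lemm}

\begin{proof}
Let $\partial_i$ be the derivative in the direction $x_i\in A^1$.
Applying it to \eqref{eq:kernel} gives
\[
e\,x_i\,\ell^{e-1}a(\ell)+\ell^e\,(\partial_ia)(\ell)=0 .
\]
Multiply by $a(\ell)$. The second term then vanishes by
\eqref{eq:kernel}.
\end{proof}

Define
\[
R:=\{\,i \mid x_i\,a(\ell)\ne0\text{ for some }\ell\in A^1\}.
\]
The $x_i$ generate the cohomology ring and $k<n$, so $R$ is non-empty by
duality.

\begin{lemm}\label{lemm:support}
Let $i\in R$, and let $U$ be a non-empty open subset of $A^1(D_i)$. Then
there is $\ell\in A^1$ such that the classes $\bar\ell=\ell|_{D_i}$ and
$\bar a=a(\ell)|_{D_i}$ satisfy
\begin{equation}\label{eq:onD}
\bar\ell\in U,\qquad \bar a\ne0,\qquad \bar\ell^{\,e}\bar a=0,\qquad
\int_{D_i}\bar\ell^{\,e-1}\bar a^2=0 .
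\end{equation}
In particular, $D_i$ has no Hodge--Riemann class.
\end{lemm}

\begin{proof}
Restriction is surjective, so the preimage of $U$ is a non-empty open
subset of $A^1$. The non-zero polynomial map $\ell\mapsto x_ia(\ell)$
cannot vanish on all of it. Choose $\ell$ in this preimage with
$x_ia(\ell)\ne0$. Then \eqref{eq:onD} follows from \eqref{eq:restrict},
\eqref{eq:kernel} and Lemma~\ref{lemm:quadratic}.

Since $e-1=\dim D_i-2k$, the last three conditions in \eqref{eq:onD} show
that $\bar\ell$ is not a Hodge--Riemann class on $D_i$. If $D_i$ had such
classes, Lemma~\ref{lemm:open} would allow us to take for $U$ the set of
all of them, which is a contradiction.
\end{proof}

This is enough for the first theorem.

\begin{proof}[Proof of Theorem~\ref{theo:divisors}]
Suppose that $X$ has no Lefschetz class, and take $k$, $e$ and $a$ as
above. By Lemma~\ref{lemm:support} we have $B\cdot a(\ell)=0$ for all
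$\ell$. Since $B$ has codimension at most one, we can choose $\ell$ with
$a(\ell)\ne0$ and $A^1=B+\R\ell$. Then
\[
A^{n-k}=B\cdot A^{n-k-1}+\R\,\ell^{n-k}.
\]
As $n-k\ge e$, both summands annihilate $a(\ell)$. This contradicts
duality.
\end{proof}

For the second theorem we need two facts about threefolds which may be
non-projective.

\begin{lemm}\label{lemm:key}
Let $Y$ be a complete simplicial toric threefold.
\begin{enumerate}
\item If $Y$ has a non-zero nef class, then $Y$ has a Hodge--Riemann
class.
\item Let $z$ be a non-zero rational linear function on $\R^3$. Let
$W\subset A^1(Y)$ consist of the classes which bend only across walls
whose two generators both lie in $\{z>0\}$. Then there is a non-empty
open set $U\subset A^1(Y)$ such that $\int_Y\ell b^2<0$ for all
$\ell\in U$ and all non-zero $b\in W$.
\end{enumerate}
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{theo:four}]
Suppose that $X$ has no Lefschetz class, and take $k$, $e$, $a$ and $R$
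as above. The fourth powers of elements of $A^1$ span $A^4$, so $k\ne0$.
Hence $k=1$ and $e=2$.

Lemma~\ref{lemm:support} and Lemma~\ref{lemm:key}(1) give $R\subset S$.
Let $R_0$ be a connected component of $R$. It lies in a component of $S$,
so the $v_j$ with $j\in R_0$ generate a pointed rational cone. Choose
$i\in R_0$ such that $v_i$ spans an extreme ray of this cone. There is
then a non-zero rational linear function $z$ with
\[
z(v_i)=0,\qquad z(v_j)>0\quad\text{for $j\in R_0\setminus\{i\}$}.
\]
We view $z$ as a function on $\R^4/\R v_i$ and apply
Lemma~\ref{lemm:key}(2) to $Y=D_i$.

We claim that $a(\ell)|_{D_i}\in W$ for every $\ell$. Suppose that this
class bends across the wall spanned by the images of $v_j$ and $v_{j'}$.
By \eqref{eq:bend}, the product $x_ix_jx_{j'}a(\ell)$ is non-zero, so $j$
and $j'$ belong to $R$. They are adjacent to $i$, so they belong to
$R_0\setminus\{i\}$. This proves the claim.

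Now apply Lemma~\ref{lemm:support} to the open set $U$ of
Lemma~\ref{lemm:key}(2). We obtain $\bar\ell\in U$ and a non-zero
$\bar a\in W$ with $\int_{D_i}\bar\ell\,\bar a^2=0$, contrary to the
choice of $U$.
\end{proof}

\section{Proof of Lemma~\ref{lemm:key}}\label{sec5}

For both parts we push forward ample classes from a projective model.

Let $\pi\colon\widetilde Y\to Y$ be given by a smooth projective
refinement of the fan of $Y$. The pull-back $\pi^*$ on $A^1$ regards a
function on the coarse fan as a function on the fine fan. The
push-forward $\pi_*$ keeps the values of a function on the rays of the
coarse fan and interpolates linearly on its cones. Since $\pi_*\pi^*$ is
the identity, $\pi^*$ is injective and $\pi_*$ is surjective.

For an ample class $L\in A^1(\widetilde Y)$, put
$Q_L(b,c)=\int_{\widetilde Y}Lbc$. The projection formula gives
\begin{equation}\label{eq:projection}
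\int_Y(\pi_*L)\,bc=Q_L(\pi^*b,\pi^*c)\qquad\text{for $b,c\in A^1(Y)$.}
\end{equation}
By the Hodge index theorem, $Q_L$ is non-degenerate on
$A^1(\widetilde Y)$ and has exactly one positive direction. Consequently
\begin{equation}\label{eq:index}
c\ne0,\quad Q_L(c,c)\ge0,\quad Q_L(b,c)=0,\quad b\notin\R c
\ \Longrightarrow\ Q_L(b,b)<0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemm:key}(1)]
Let $\nu$ be a non-zero nef class on $Y$. Fix $\pi$ and $L$ as above, and
put $h=\pi_*L$. A linear interpolation of a convex function lies above
that function. Hence $E=\pi^*h-L$ is a non-negative combination of
invariant divisors of $\widetilde Y$. It follows that
\[
\int_Y\nu h^2=\int_{\widetilde Y}L^2\,\pi^*\nu
+\int_{\widetilde Y}LE\,\pi^*\nu>0 .
\]
Indeed, the first term is positive because $\pi^*\nu$ is a non-zero
non-negative combination of invariant divisors. The second is
non-negative because $L$ and $\pi^*\nu$ are nef. We also have
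$\int_Y\nu^3\ge0$ and
$\int_Y\nu^2h=\int_{\widetilde Y}L(\pi^*\nu)^2\ge0$. Therefore
$\ell=\nu+\epsilon h$ satisfies
\[
\int_Y\ell^3\ge3\epsilon^2\int_Y\nu h^2+\epsilon^3\int_Yh^3>0
\]
for small $\epsilon>0$. This is the Hodge--Riemann condition for $k=0$.

Next, $\ell=\pi_*L'$ for the ample class $L'=\pi^*\nu+\epsilon L$. Let
$b\in A^1(Y)$ be non-zero with $\ell^2b=0$. By \eqref{eq:projection},
\[
Q_{L'}(\pi^*\ell,\pi^*\ell)>0,\qquad Q_{L'}(\pi^*b,\pi^*\ell)=0 .
\]
In particular $\pi^*b\notin\R\pi^*\ell$. So \eqref{eq:index} gives
$\int_Y\ell b^2<0$, which is the condition for $k=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm:key}(2)]
First cut the fan of $Y$ along the plane $z=0$, and then choose
$\widetilde Y$ as a refinement of the result. Each cone of the fine fan
then lies on one side of this plane. Let $U$ be the image of the ample
cone under $\pi_*$. It is non-empty and open.

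Let $b\in W$ be non-zero and represented by $\varphi$. Take a point $p$
of $P=\{z\le0\}\setminus\{0\}$. The maximal cones containing $p$ are
connected to each other through walls containing $p$, and $b$ bends
across none of these walls. So $\varphi$ is linear near $p$. Since $P$ is
connected, we may subtract a linear function and assume that $\varphi$
vanishes on a neighborhood of $P$.

Let $c\in A^1(\widetilde Y)$ be the non-zero class represented by
$\max(0,-z)$, and also by $\max(0,z)$. The first representative writes
$c$ as a combination of divisors whose rays lie in $\{z<0\}$. The
functions $\max(0,z)$ and $\varphi$ write $c$ and $\pi^*b$ as
combinations of divisors whose rays lie in $\{z>0\}$. No ray of the first
kind is adjacent to a ray of the second kind. Hence
\[
c^2=0,\qquad c\cdot\pi^*b=0 .
\]
Moreover $\pi^*b\notin\R c$, because $\pi^*b$ is non-zero and does not
bend along the plane $z=0$. Now \eqref{eq:projection} and
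\eqref{eq:index} give $\int_Y(\pi_*L)b^2<0$ for every ample $L$.
\end{proof}

\section{Proof of Theorem~\ref{theo:example}}\label{sec6}

We construct a six-dimensional isotropic subspace of $A^2$ on which no
degree two class acts injectively. It is carried by a two-dimensional fan
with ten rays.

Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$, with coordinates
$y_1,\dots,y_4$. For $i\in\Z/3$ put
\[
p_1=0,\qquad p_2=e_1,\qquad p_3=e_1+e_2,\qquad s_i=p_{i+1}-p_i ,
\]
and define
\[
u=e_3,\qquad w_i=s_i-e_3,\qquad q_i^{\pm}=p_i\pm e_4 .
\]
Each of the six sets $K_i^\pm=\{u,w_i,q_i^\pm,q_{i+1}^\pm\}$ spans a
hyperplane. Up to scalars, its only linear relation is
\begin{equation}\label{eq:relation}
u+w_i+q_i^\pm-q_{i+1}^\pm=0 .
\end{equation}
We index these sets by $\alpha=(i,\pm)$. Let $\Delta$ be the collection
of cones spanned by at most two elements of one of the $K_\alpha$.

\begin{lemm}\label{lemm:fan}
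The collection $\Delta$ is a smooth fan.
\end{lemm}

\begin{proof}
The vectors $u,w_i,q_i^\pm$ generate the same lattice as
$e_3,s_i,p_i\pm e_4$, so they are part of a basis of $\Z^4$. By
\eqref{eq:relation} the same holds for any three elements of $K_i^\pm$.
So the cones are smooth, and it remains to show that their relative
interiors are pairwise disjoint.

In the hyperplane $y_4=0$ we have the three cones spanned by $u$ and
$w_i$. They project along $u$ to the three distinct rays spanned by the
$s_i$, so they meet only in the ray of $u$.

The two sides of this hyperplane are symmetric, so we consider the slice
$y_4=1$. Where $y_3=0$ it consists of the vertices and sides of the
triangle $p_1p_2p_3$. Where $y_3>0$ it consists of three parallel
half-lines. At height $y_3=-t<0$ the remaining six cones give the points
\[
p_i+ts_i,\qquad p_i+(1+t)s_i\qquad(i\in\Z/3).
\]
For each $i$ these are two distinct points of the open half-line
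$H_i=p_i+\R_{>0}\,s_i$. The lines containing $H_i$ and $H_{i+1}$ meet
only at $p_{i+1}$, which is not on $H_{i+1}$. So the six points are
distinct.
\end{proof}

A \emph{clique} is a set of pairwise adjacent rays.

\begin{lemm}\label{lemm:completion}
There is a smooth complete fan $\Sigma\supset\Delta$ such that $|y_4|$ is
linear on each of its cones and each $K_\alpha$ is a maximal clique.
\end{lemm}

\begin{proof}
Every fan is a subfan of a complete fan \cite{Su,EI}. Complete $\Delta$,
cut the result along $y_4=0$, and take a smooth refinement which contains
all smooth cones. No cone of $\Delta$ is subdivided in this process, so
we obtain a smooth complete fan $\Sigma_1\supset\Delta$.

Now take the cones $\sigma\in\Sigma_1\setminus\Delta$ of dimension at
least two, in order of decreasing dimension, and star subdivide each at
the sum $v_\sigma$ of its primitive generators. The resulting fan
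$\Sigma$ is smooth and contains $\Delta$. Two rays of $\Sigma_1$ are
adjacent in $\Sigma$ only if they are adjacent in $\Delta$. When $\sigma$
is subdivided, the cones of $\Sigma_1$ properly containing it have
already been subdivided. So the only rays of $\Sigma_1$ which can be
adjacent to $v_\sigma$ are the rays of $\sigma$.

The rays of $\sigma$ are linearly independent and $K_\alpha$ is not.
Hence no $v_\sigma$ is adjacent to all of $K_\alpha$. Finally, the
neighbors of $w_i$ in $\Delta$ outside $K_i^\pm$ are $q_i^\mp$ and
$q_{i+1}^\mp$, and these are not adjacent to $q_i^\pm$.
\end{proof}

Let $X$ be the toric variety of $\Sigma$. The convex function $|y_4|$
gives a non-zero nef class on $X$.

The relation \eqref{eq:relation} defines a linear function
$\lambda_\alpha$ on $A^1$, whose value on the class of a ray is the
coefficient of that ray. Summing \eqref{eq:relation} over $i$ gives the
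relation $3u+w_1+w_2+w_3=0$ for either sign. Thus
\begin{equation}\label{eq:dependent}
\sum_{i}\lambda_{(i,+)}=\sum_{i}\lambda_{(i,-)} .
\end{equation}
By \eqref{eq:ring}, the kernel of $\operatorname{Sym}^2A^1\to A^2$ is
spanned by the products of the classes of two distinct non-adjacent rays.
The support $K_\alpha$ of $\lambda_\alpha$ is a clique, so
$\lambda_\alpha^2$ vanishes on this kernel. By duality there is a class
$\gamma_\alpha\in A^2$ with
\begin{equation}\label{eq:gamma}
\int_X\gamma_\alpha\,bc=\lambda_\alpha(b)\,\lambda_\alpha(c)
\qquad\text{for all $b,c\in A^1$.}
\end{equation}
Let $\Gamma\subset A^2$ be the span of the six classes $\gamma_\alpha$.

\begin{lemm}\label{lemm:isotropic}
The space $\Gamma$ has dimension six, and
$\gamma_\alpha\gamma_\beta=0$ for all $\alpha$ and $\beta$.
\end{lemm}

\begin{proof}
For a two-dimensional cone $\sigma\in\Sigma$, let $c_\alpha(\sigma)$ be
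the degree of $\gamma_\alpha$ on the corresponding invariant surface. By
\eqref{eq:gamma}, it is non-zero exactly when both generators of $\sigma$
lie in $K_\alpha$. The pair $\{q_i^\pm,q_{i+1}^\pm\}$ lies in only one
$K_\alpha$, so the $\gamma_\alpha$ are linearly independent.

The fan displacement rule of Fulton and Sturmfels \cite{FS} states that
\begin{equation}\label{eq:displacement}
\int_X\gamma_\alpha\gamma_\beta
=\sum_{\sigma\cap(\tau+v)\ne\emptyset}
[\Z^4:N_\sigma+N_\tau]\;c_\alpha(\sigma)\,c_\beta(\tau).
\end{equation}
Here $\sigma$ and $\tau$ run over the two-dimensional cones, $N_\sigma$
is the lattice generated by $\sigma\cap\Z^4$, and $v$ is any lattice
vector outside a certain finite union of proper subspaces.

We claim that there is a non-zero linear function $z$ with $z\ge0$ on
$K_\alpha$ and $z\le0$ on $K_\beta$. If $\alpha=\beta$, take a function
vanishing on $K_\alpha$. If $\alpha$ and $\beta$ have opposite signs,
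take $\pm y_4$. Otherwise we may assume, by symmetry in $\alpha$ and
$\beta$, that $\alpha=(i,\pm)$ and $\beta=(i+1,\pm)$. Take $z$ vanishing
on $K_\alpha$. It vanishes on $u$ and $q_{i+1}^\pm$, and by
\eqref{eq:relation} it takes the same value on the other two elements
$w_{i+1}$ and $q_{i+2}^\pm$ of $K_\beta$. So $z$ or $-z$ has the required
property.

Choose $v$ with $z(v)<0$. If $c_\alpha(\sigma)c_\beta(\tau)\ne0$, then
$z\ge0$ on $\sigma$ and $z<0$ on $\tau+v$. Hence the sum
\eqref{eq:displacement} has no non-zero term.
\end{proof}

In part (2) of the following proof we recognize Hodge classes from the
ring structure. This technique is due to Voisin and Deligne \cite{Vo}.

\begin{proof}[Proof of Theorem~\ref{theo:example}]
(1) Let $\ell\in A^1$. Identify $A^3$ with the dual of $A^1$. Then
\eqref{eq:gamma} says that
$\ell\gamma_\alpha=\lambda_\alpha(\ell)\lambda_\alpha$. By
\eqref{eq:dependent}, the space $\ell\,\Gamma$ has dimension at most
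five. So Lemma~\ref{lemm:isotropic} yields a class
\begin{equation}\label{eq:null}
0\ne g\in\Gamma\qquad\text{with}\qquad \ell g=0,\quad g^2=0 .
\end{equation}
Therefore $\ell$ violates the Hodge--Riemann condition for $k=2$.

(2) Suppose that $H^*(X;\R)\cong H^*(M;\R)$ for a compact K\"ahler
manifold $M$, which must have dimension four. Let a unit complex number
$\zeta$ act on $H^{p,q}(M)$ by $\zeta^{p-q}$. This defines an action of
the circle on $H^*(X;\R)$ by graded algebra automorphisms, which is
trivial on $A^4$.

The action preserves the set $Z$ of linear functions $\lambda$ on $A^1$
such that $\lambda^2$ vanishes on the kernel of
$\operatorname{Sym}^2A^1\to A^2$. This set is the union, over all cliques
$K$, of the spaces of linear relations supported on $K$. So $Z$ has
finitely many maximal linear subspaces, and the circle preserves each of
them because it is connected. By Lemma~\ref{lemm:completion}, the line
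$\R\lambda_\alpha$ is one of them. The circle acts trivially on a real
line, so it fixes $\lambda_\alpha$, and by \eqref{eq:gamma} it fixes
$\gamma_\alpha$. Thus $\Gamma$ consists of real classes of type $(2,2)$.

Now take $\ell$ to be a K\"ahler class of $M$. The class $g$ in
\eqref{eq:null} is a non-zero real primitive class of type $(2,2)$ with
$g^2=0$. This contradicts the Hodge--Riemann relations on $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad18}
K. Adiprasito,
\emph{Combinatorial Lefschetz theorems beyond positivity},
arXiv:1812.10454.

\bibitem{Ad19}
K. Adiprasito,
\emph{FAQ on the $g$-theorem and the hard Lefschetz theorem for face
rings}, arXiv:1906.05859.

\bibitem{dCM}
M. A. de Cataldo and L. Migliorini,
\emph{The hard Lefschetz theorem and the topology of semismall maps},
Ann. Sci. \'Ecole Norm. Sup. (4) 35 (2002), 759--772.

\bibitem{CLS}
D. Cox, J. Little and H. Schenck,
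\emph{Toric Varieties},
Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{EI}
G. Ewald and M. Ishida,
\emph{Completion of real fans and Zariski--Riemann spaces},
Tohoku Math. J. 58 (2006), 189--218.

\bibitem{FP}
O. Fujino and S. Payne,
\emph{Smooth complete toric threefolds with no nontrivial nef line
bundles}, Proc. Japan Acad. Ser. A 81 (2005), 174--179.

\bibitem{FS}
W. Fulton and B. Sturmfels,
\emph{Intersection theory on toric varieties},
Topology 36 (1997), 335--353.

\bibitem{GN}
P. Gordan and M. Noether,
\emph{Ueber die algebraischen Formen, deren Hesse'sche Determinante
identisch verschwindet}, Math. Ann. 10 (1876), 547--568.

\bibitem{McM}
P. McMullen,
\emph{On simple polytopes},
Invent. Math. 113 (1993), 419--444.

\bibitem{PP}
S. A. Papadakis and V. Petrotou,
\emph{The characteristic $2$ anisotropicity of simplicial spheres},
arXiv:2012.09815.

\bibitem{St}
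R. P. Stanley,
\emph{The number of faces of a simplicial convex polytope},
Adv. Math. 35 (1980), 236--238.

\bibitem{Su}
H. Sumihiro,
\emph{Equivariant completion},
J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem{Ti}
V. A. Timorin,
\emph{An analogue of the Hodge--Riemann relations for simple convex
polytopes}, Russian Math. Surveys 54 (1999), 381--426.

\bibitem{Vo}
C. Voisin,
\emph{On the homotopy types of compact K\"ahler and complex projective
manifolds}, Invent. Math. 157 (2004), 329--343.

\end{thebibliography}

\end{document}
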